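\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\Q}{\mathbb{Q}}

\title{A Short Proof of the Sharp Bounds on the\\ Independence Number of Simplicial Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta(d,n)$ be the largest independence number of the graph of a simplicial $(d-1)$-sphere with $n$ vertices. De Loera, Fang, Lu, Wei, and Zheng used the $g$-theorem for spheres to show that $\beta(d,n)=n-\Theta(n^{1/\lfloor d/2\rfloor})$ for $d\geq4$. We give a short proof that needs only the Dehn--Sommerville relations and the positivity of the $h$-numbers. It rests on one identity, valid for both parities of $d$. The same identity determines $\beta(d,n)$ exactly and recovers their upper bound for flag spheres of dimensions three and four.
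\end{abstract}

\section{Introduction}

A set of vertices of a simplicial complex is \emph{independent} if no two of them form an edge, and the \emph{independence number} of the complex is the largest size of such a set. Euler's formula shows that an independent set in a triangulated $2$-sphere contains less than two thirds of the vertices. In higher dimensions it may contain almost all of them, and the question is how few vertices can be left over. Following Chudnovsky and Nevo \cite{CN}, De Loera, Fang, Lu, Wei, and Zheng \cite{DFLWZ} considered this question for all spheres and for flag spheres.

\begin{problem}
Find the largest independence number $\beta(d,n)$ of a simplicial $(d-1)$-sphere with $n$ vertices, and the largest independence number $\alpha(d,n)$ of a flag $(d-1)$-sphere with $n$ vertices.
\end{problem}

Subdividing facets of a cyclic polytope gives a lower bound on $\beta(d,n)$; see \cite{CN}. The main theorem of \cite{DFLWZ} says that this bound has the right order.

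\begin{theorem}[{\cite[Theorem 1.2]{DFLWZ}}]\label{thm:beta}
Fix $d\geq4$. Then $\beta(d,n)=n-\Theta(n^{1/\lfloor d/2\rfloor})$ as $n\to\infty$.
\end{theorem}

The proof in \cite{DFLWZ} expands the number of ridges in alternating binomial sums, separately for even and odd $d$. It then applies the nonnegativity of the $g$-numbers of spheres, a consequence of the Hard Lefschetz theorem \cite{Adi,KX}, and the Kruskal--Katona theorem.

Our purpose is to give a proof with none of these steps. From \cite{DFLWZ} we keep the idea of splitting the faces according to the vertex of the independent set $I$ that they contain, and of using the Dehn--Sommerville relations. We apply this idea to the whole $h$-polynomial at once. If $A$ is the $(d-2)$-skeleton of $\Delta\setminus I$ and $r$ is the number of facets of $\Delta$ that avoid $I$, the outcome is
\[
r+\sum_{v\in I}h_j(\lk(v,\Delta))=h_j(A)+h_{d-1-j}(A).
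\]
For $j=\lfloor d/2\rfloor$, the left side is at least $|I|$ and the right side is $O(f_0(A)^{\lfloor d/2\rfloor})$. This is the entire proof of the upper bound. When $r=0$, the sphere is balanced of type $(d-1,1)$ in the sense of Stanley \cite{St79}, and the identity is a form of the balanced Dehn--Sommerville relations of Billera and Magurn \cite{BM}.

One further lemma turns the estimate into a formula. Write $\mu_d(m)$ for the number of facets of the cyclic $d$-polytope with $m$ vertices.

\begin{theorem}\label{thm:exact}
For $d\geq4$ and $n\geq d+3$,
\[
\beta(d,n)=n-\min\{m\geq d+1:\ m+\mu_d(m)\geq n\}.
\]
\end{theorem}

For polytopes the corresponding statement is classical. Klee \cite{KleeSep} showed that removing $m\geq d+1$ vertices from the graph of a $d$-polytope leaves no more components than the largest number of facets of a $d$-polytope with $m$ vertices, and this number is $\mu_d(m)$ by McMullen's theorem \cite{McM}. Klee's argument uses convexity. We are not aware of an earlier proof of Theorem~\ref{thm:exact} for spheres.

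For flag spheres, Chudnovsky and Nevo conjectured that an independent set contains at most half of the vertices. Shah \cite{Shah} found counterexamples for all $d\geq4$, and his bound was then improved as follows.

\begin{theorem}[{\cite[Theorem 1.3]{DFLWZ}}]\label{thm:flag}
Fix $d\geq4$. Then $\alpha(d,n)\geq n-4\sqrt n-O(1)$. If $d\in\{4,5\}$, then also $\alpha(d,n)\leq n-\sqrt{12n}+O(1)$.
\end{theorem}

The identity gives this upper bound too. Walkup's lower bound theorem for $3$-manifolds takes the place of the Davis--Okun theorem used in \cite{DFLWZ}.

\medskip
\noindent{\bf Structure of the paper:} Section~2 fixes notation and states the classical results we use. Theorem~\ref{thm:beta} is proved in Sections~3.1 and~3.2. The rest of the paper is not needed for it: Section~3.3 proves Theorem~\ref{thm:exact}, Section~4 proves Theorem~\ref{thm:flag}, and Section~5 lists open questions.

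\section{Basic notation}

\subsection{Simplicial complexes and the face numbers}

All complexes are finite and contain the empty face. The \emph{link} of a face $F$ of $\Delta$ is
\[
\lk(F,\Delta)=\{G\in\Delta: G\cap F=\emptyset,\ G\cup F\in\Delta\}.
\]
For a set $I$ of vertices, $\Delta\setminus I$ consists of the faces disjoint from $I$. A complex is \emph{flag} if every clique of its graph is a face. Links and joins of flag complexes are flag.

Homology is taken over $\Q$. A $(d-1)$-dimensional complex is a \emph{homology sphere} if the link of every face $F$, including $F=\emptyset$, has the homology of $S^{d-1-|F|}$. A \emph{simplicial sphere}, that is, a triangulation of a sphere, is a homology sphere. Homology spheres are pure, and their links are again homology spheres.

Let $\Delta$ have dimension $d-1$, and let $f_{i-1}(\Delta)$ count its faces of size $i$. The \emph{$h$-numbers} of $\Delta$ are defined by
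\begin{equation}\label{eq:h}
h(\Delta,t)=\sum_{j=0}^d h_j(\Delta)\,t^j=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|}.
\end{equation}
If $\Delta$ has $n$ vertices, then $f_{i-1}(\Delta)\leq n^i$, and so
\begin{equation}\label{eq:crude}
h_j(\Delta)=\sum_{i=0}^j(-1)^{j-i}\binom{d-i}{j-i}f_{i-1}(\Delta)\leq\binom{d+1}{j}n^j\leq 2^dn^j.
\end{equation}
The \emph{Dehn--Sommerville relations} \cite{KleeDS} state that a homology $(d-1)$-sphere satisfies $h_j=h_{d-j}$ for all $j$. Equivalently,
\begin{equation}\label{eq:DS}
h(\Delta,t)=t^d\,h(\Delta,1/t).
\end{equation}

\subsection{The upper and lower bounds on the face numbers}

A $(d-1)$-dimensional complex $\Delta$ is \emph{Cohen--Macaulay} if $\widetilde H_i(\lk(F,\Delta))=0$ for all faces $F$ and all $i<d-1-|F|$. Homology spheres have this property. The next theorem is the basic fact of Stanley--Reisner theory; see \cite[Chapter II]{StBook}.

\begin{theorem}[Reisner \cite{Rei}, Stanley \cite{St75}]\label{thm:RS}
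Let $\Delta$ be a Cohen--Macaulay complex of dimension $d-1$ with $n$ vertices. There is a graded commutative $\Q$-algebra $R$, generated by $n-d$ elements of degree one, with $\dim R_j=h_j(\Delta)$ for $0\leq j\leq d$.
\end{theorem}

For Theorem~\ref{thm:beta} we need only its following well-known consequence.

\begin{corollary}\label{cor:pos}
A homology $(d-1)$-sphere has $h_j\geq1$ for $0\leq j\leq d$.
\end{corollary}
\begin{proof}
If $R_j=0$, then $R_d=R_jR_{d-j}=0$. But $h_d=h_0=1$.
\end{proof}

From now on $d\geq4$ is fixed and $k=\lfloor d/2\rfloor$. Note that $d-1-k\leq k$. For $m\geq d+1$, the cyclic polytope $C(d,m)$ is a simplicial $d$-polytope with $m$ vertices and
\begin{equation}\label{eq:mu}
\mu_d(m)=\binom{m-d+k}{k}+\binom{m-1-k}{d-1-k}=\Theta(m^k)
\end{equation}
facets; see \cite{Zie}.

\section{The bounds on $\beta(d,n)$}

\subsection{The lower bound}

We recall the construction from \cite{CN,DFLWZ}, in a form that covers every $n$. Let $m_d(n)$ be the least $m\geq d+1$ with $m+\mu_d(m)\geq n$. By \eqref{eq:mu}, $m_d(n)=O(n^{1/k})$.

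\begin{lemma}\label{lm:lower}
For $n\geq d+1$, we have $\beta(d,n)\geq n-m_d(n)$.
\end{lemma}
\begin{proof}
Put $m=m_d(n)$, so that $0\leq n-m\leq\mu_d(m)$. Choose $n-m$ facets of $\partial C(d,m)$ and replace each by the cone over its boundary from a new vertex. The resulting sphere has $n$ vertices, and the new ones are independent.
\end{proof}

\subsection{The upper bound}

\begin{definition}\label{def:A}
Let $\Delta$ be a simplicial $(d-1)$-sphere with $n$ vertices, and let $I$ be a nonempty independent set. Put $m=n-|I|$. Let $A$ be the complex of faces of $\Delta\setminus I$ of size at most $d-1$, and let $r$ be the number of faces of $\Delta\setminus I$ of size $d$.
\end{definition}

The complex $A$ has $m$ vertices. It has dimension $d-2$, since it contains the link of each vertex of $I$.

\begin{lemma}\label{lm:identity}
For $0\leq j\leq d-1$,
\begin{equation}\label{eq:identity}
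r+\sum_{v\in I}h_j(\lk(v,\Delta))=h_j(A)+h_{d-1-j}(A).
\end{equation}
\end{lemma}
\begin{proof}
Write $a(t)=h(A,t)$ and $\ell(t)=\sum_{v\in I}h(\lk(v,\Delta),t)$. A face of $\Delta$ lies in $A$, or contains exactly one vertex of $I$, or is one of the $r$ facets avoiding $I$. Hence \eqref{eq:h} gives
\[
h(\Delta,t)=(1-t)\,a(t)+t\,\ell(t)+r\,t^d.
\]
Replace $t$ by $1/t$ and multiply by $t^d$. By \eqref{eq:DS}, applied to $\Delta$ and to the links, we get
\[
h(\Delta,t)=(t-1)\,t^{d-1}a(1/t)+\ell(t)+r.
\]
Equating the two expressions and dividing by $1-t$ yields
\[
r\,(1+t+\dots+t^{d-1})+\ell(t)=a(t)+t^{d-1}a(1/t).
\]
Now compare the coefficients of $t^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Take $j=k$ in \eqref{eq:identity}. By Corollary~\ref{cor:pos}, each $v\in I$ contributes at least $1$ to the left side. Applying \eqref{eq:crude} to the $(d-2)$-dimensional complex $A$, we obtain
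\begin{equation}\label{eq:main}
|I|\leq h_k(A)+h_{d-1-k}(A)\leq 2^dm^k.
\end{equation}
Thus $n=m+|I|\leq(2^d+1)m^k$, so $\beta(d,n)\leq n-\bigl(n/(2^d+1)\bigr)^{1/k}$. The matching lower bound is Lemma~\ref{lm:lower}.
\end{proof}

\begin{remark}
Lemma~\ref{lm:identity} explains why the $g$-theorem can be avoided. In \cite[(3.3) and (3.4)]{DFLWZ} the contribution of a link appears as
\[
\tfrac12f_{d-2}+\sum_{i=1}^{d-1-k}i\,g_i,\qquad\text{where } g_i=h_i-h_{i-1},
\]
and is bounded term by term. This expression equals $\frac d2h_k$. Those two inequalities are therefore the case $j=k$ of \eqref{eq:identity}, with $r$ discarded and both sides multiplied by $d/2$.
\end{remark}

\subsection{The exact value}

To sharpen \eqref{eq:main} we apply Theorem~\ref{thm:RS} to $A$. The next lemma is a variant of the rank-selection theorem; compare \cite{St79,HL}.

\begin{lemma}\label{lm:CM}
The complex $A$ is Cohen--Macaulay.
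\end{lemma}
\begin{proof}
Let $F\in A$. Then $L=\lk(F,\Delta)$ is a homology sphere of dimension $p=d-1-|F|$, and $\lk(F,A)$ is the $(p-1)$-skeleton of $L\setminus I$. So it suffices to show that $\widetilde H_i(L\setminus I)=0$ for $i<p-1$.

As $I$ is independent, the chain complex of the pair $(L,L\setminus I)$ splits as a direct sum over the vertices $v\in I$ that lie in $L$. This gives $H_{i+1}(L,L\setminus I)\cong\bigoplus_v\widetilde H_i(\lk(v,L))$. For $i<p-1$, both outer terms of the exact sequence
\[
H_{i+1}(L,L\setminus I)\longrightarrow\widetilde H_i(L\setminus I)\longrightarrow\widetilde H_i(L)
\]
therefore vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The link of a vertex of $I$ has at least $d$ vertices, so $m\geq d$. By Lemma~\ref{lm:CM} and Theorem~\ref{thm:RS}, $h_j(A)$ is at most the number $\binom{m-d+j}{j}$ of monomials of degree $j$ in $m-d+1$ variables. Hence \eqref{eq:main} gives
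\[
n-m=|I|\leq\binom{m-d+k}{k}+\binom{m-1-k}{d-1-k}.
\]
If $m=d$, the right side is $2$, contrary to $n\geq d+3$. So $m\geq d+1$ and the right side is $\mu_d(m)$. It follows that $m\geq m_d(n)$, and Lemma~\ref{lm:lower} completes the proof.
\end{proof}

For example, $m+\mu_4(m)=\binom m2$, so $\beta(4,n)=n-\bigl\lceil(1+\sqrt{8n+1})/2\bigr\rceil$ for $n\geq7$.

\section{The bounds on $\alpha(d,n)$}

The two lemmas of this section together prove Theorem~\ref{thm:flag}.

\subsection{The lower bound}

The construction is that of \cite{DFLWZ}. It uses the fact that the stellar subdivision of an edge of a flag complex is flag \cite{LN}.

\begin{lemma}
For all large $n$, we have $\alpha(d,n)\geq n-4\lceil\sqrt n\,\rceil-2(d-4)$.
\end{lemma}
\begin{proof}
Let $q=\lceil\sqrt n\,\rceil$, and let $\Sigma$ be the join of two $2q$-cycles and $d-4$ copies of $S^0$. This is a flag $(d-1)$-sphere with $s=4q+2(d-4)$ vertices. Mark every second vertex of each cycle. There are $q^2$ edges with both ends marked, and no face of $\Sigma$ contains two of them. For large $n$ we have $0\leq n-s\leq q^2$, so we may subdivide $n-s$ of these edges. Every simplex of the subdivision lies in a simplex of $\Sigma$, so the $n-s$ new vertices are independent.
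\end{proof}

\subsection{The case of $\alpha(4,n)$ and $\alpha(5,n)$}

We use two standard facts. First, a flag $2$-sphere has minimum degree at least $4$, and hence at least $6$ vertices by Euler's formula. Second, every triangulated closed connected $3$-manifold satisfies $f_1\geq4f_0-10$, by Walkup \cite{Wal}. Homology spheres of dimension $2$ are spheres, and those of dimension $3$ are closed connected manifolds.

\begin{lemma}
For $d\in\{4,5\}$, we have $\alpha(d,n)\leq n-\sqrt{12n}+12$.
\end{lemma}
\begin{proof}
Let $\Delta$ in Definition~\ref{def:A} be flag. Put $e=f_1(A)$ and $T=f_2(A)$, and let $S_j$ denote the common value of the two sides of \eqref{eq:identity}. We claim that
\begin{equation}\label{eq:flag}
3|I|\leq e\qquad\text{and}\qquad T\leq4e.
\end{equation}

If $d=4$, then $S_0=T-e+m$ and $S_1=e-m$. Each vertex link is a flag $2$-sphere, so it has $h_1=f_0-3\geq3>h_0$. Thus $3|I|\leq S_1$ and $S_0\leq S_1$, which gives \eqref{eq:flag}.

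If $d=5$, then $S_1=T-2e+4m-8$ and $S_2=2e-6m+12$. Each vertex link is a flag homology $3$-sphere, so it has minimum degree at least $6$, and its $h_2=f_1-3f_0+6$ is at least $6$. Walkup's inequality gives $h_2\geq f_0-4=h_1$. Thus $6|I|\leq S_2$ and $S_1\leq S_2$. Since $m\geq2$, we again obtain \eqref{eq:flag}.

We finish, as in \cite{DFLWZ}, with Goodman's count of triangles \cite{Goo}. Take degrees in the graph of $A$. By flagness, an edge $uw$ lies in at least $\deg u+\deg w-m$ two-dimensional faces of $A$. Summing over the edges and using the Cauchy--Schwarz inequality, we find
\[
12e\geq3T\geq\sum_u(\deg u)^2-me\geq\frac{4e^2}{m}-me.
\]
Hence $12|I|\leq4e\leq m^2+12m$, and $12n=12|I|+12m\leq(m+12)^2$.
\end{proof}

\section{Concluding remarks}

The proofs of the upper bounds used only that $\Delta$ is a homology sphere over $\Q$, so Theorems~\ref{thm:beta} and~\ref{thm:exact} remain true for that larger class.

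Our arguments do not settle the two questions on flag spheres raised in \cite{DFLWZ}: whether $n-\alpha(d,n)\sim4\sqrt n$ for $d=4,5$, and what the order of $n-\alpha(d,n)$ is for $d\geq6$.

Klee's theorem for polytopes allows the components left after removing $m$ vertices to be arbitrary, whereas we treated the case in which they are single vertices. It is natural to ask whether removing $m\geq d+1$ vertices from the graph of a simplicial $(d-1)$-sphere always leaves at most $\mu_d(m)$ components.

\end{document}
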